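\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}_1}

\title[Fano 4-folds with $\delta=3$ and $\rho=5$: a direct proof]{A direct proof of the classification of Fano 4-folds with Lefschetz defect 3 and Picard number 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

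\calclayout

\begin{document}

\maketitle

\section{Introduction}
\noindent A single divisor with few numerical classes of curves can determine the geometry of a Fano manifold $X$. For a prime divisor $D\subset X$, write $\N(D,X)$ for the subspace of $\N(X)$ generated by the curves lying on $D$. The \emph{Lefschetz defect} $\delta_X$, introduced by Casagrande \cite{codim}, is the largest codimension of such a subspace.

Casagrande and Romano \cite{CR} classified the Fano $4$-folds with $\delta_X=3$ and Picard number $\rho_X=5$. Here we derive their theorem directly from general Mori theory. We start with the varieties in their list.

\begin{example}\label{toric}
Blow up the three coordinate sections of
$$\pr_{\pr^2}\bigl(\ol(a_0)\oplus\ol(a_1)\oplus\ol(a_2)\bigr).$$
The result is a toric bundle over $\pr^2$ whose fiber is $S_4$, the del Pezzo surface of Picard number $4$. The triples $(0,0,2)$, $(0,1,2)$, $(0,0,1)$, $(0,0,0)$ give the $4$-folds called $K_1$, $K_2$, $K_3$, $K_4\cong\pr^2\times S_4$ in \cite{bat}.
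\end{example}

\begin{example}[\cite{toru}]\label{e1}
Take two points $p_1,p_2$ on a line $\ell\subset\pr^4$, a hyperplane through neither of them, and in this hyperplane a smooth quadric surface $Q$ missing $\ell$. Blow up $\ell$, and then blow up the fibers $F_1,F_2$ over $p_1,p_2$ and the transform $S$ of $Q$.
\end{example}

\begin{example}[\cite{CR}]\label{e2}
Consider the resolution
$$Z=\pr_{\pr^2}\bigl(\ol^{\oplus2}\oplus\ol(2)\bigr)\longrightarrow\pr(1,1,1,2,2),$$
and let $H$ be the pullback of the ample generator of the Picard group. Take the fibers $F_1,F_2$ over two singular points, a divisor $H_0\in|H|$ missing them, and a smooth surface $S$, cut on $H_0$ by a member of $|2H|$, which misses the exceptional divisor. (These conditions hold for general members of $|H|$ and $|2H|$.) Blow up $F_1$, $F_2$, and $S$.
\end{example}

\begin{thm}[\cite{CR}]\label{main}
Every Fano $4$-fold with $\rho_X=5$ and $\delta_X=3$ is isomorphic to $K_1$, $K_2$, $K_3$, $K_4$, or to a $4$-fold as in Example \ref{e1} or \ref{e2}.
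\end{thm}

For completeness we check the converse in \S\ref{examples}.

\medskip

The proof in \cite{CR} starts from the del Pezzo fibration given by the main theorem of \cite{codim}, and from a factorization extracted from the long proof of that theorem. It also relies on the results of \cite{eleonora,MR} on conic bundles, and through \cite{MR} on the classifications of rank two Fano bundles on surfaces and of toric Fano $4$-folds. Casagrande, Romano, and Secci \cite{CRS} extended the result to all dimensions and Picard numbers. They do not need those two classifications, but they start from the same fibration and follow the same plan.

The proof below uses none of these results, not even the fibration theorem. Besides textbook material, it requires the existence of Mori programs and the three general facts in Theorem \ref{facts}.

\medskip

There are two main ideas. The first is to choose the divisor well. By following negative sections from one $\pr^1$-bundle in $X$ to the next, we quickly reach a $\pr^1$-bundle $E\subset X$ with nef conormal bundle. The Mori program for $-E$ then has no flips: it consists of two smooth blow-downs and a conic bundle having $E$ as a section. This presents $X$ as the blow-up of a $\pr^2$-bundle $\ph\colon Z\to\pr^2$ along two sections and a surface $S$, finite of some degree $d$ over $\pr^2$.

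The second idea is to compute $\ph_*\ol_S$ twice, by projecting from each of the two sections. This gives
$$\bigoplus_{i=0}^{d-1}\ol(-ia)\cong\ph_*\ol_S\cong\bigoplus_{i=0}^{d-1}\ol(-ib),$$
and for $d\geq2$ one reads off the bundle $Z$, the equality $d=2$, and the equations of $S$ at once. It replaces the relative secant variety, the normal bundle computations, and the extension of sections in \cite{CR}.

Several ingredients come from earlier work. The Mori program for $-D$ and Lemma \ref{mmp} are Casagrande's \cite{curve,codim}; we prove the slight variant that we need. Applying the program again to the $\pr^1$-bundles it produces, Lemma \ref{ruled}$(a)$, and the linear algebra of Step \ref{admissible} also go back to \cite[\S3]{codim}. The argument for Lemma \ref{ruled}$(b)$ is as in \cite[Lemma 2.5]{CRS}. The model $X\to Z$, and the bound on $d$ by collinearity, are from \cite{CR}.

\subsection*{Notations}
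All varieties are complex, and Fano $4$-folds are smooth. Projective bundles parametrize quotients. A curve and its numerical class are denoted by the same letter. We write $\NE(D,X)$ for the cone in $\N(X)$ generated by the curves in $D$, and $\langle u,v\rangle$ for the cone generated by $u$ and $v$. A \emph{contraction} is a projective surjective morphism with connected fibers between normal varieties; it is \emph{elementary} if its relative Picard number is $1$.

\section{Proof of the main result}
\subsection{Preliminaries}
\begin{thm}\label{facts}
Let $\kappa\colon V\to W$ be a contraction such that $-K_V$ is $\kappa$-ample.
\begin{enumerate}[$(a)$]
\item \textup{(Ando, Wi\'sniewski; see \cite[Th.~4.1]{AW})} If $V$ is smooth, not necessarily complete, and all fibers have dimension $\leq1$, then $W$ is smooth, and $\kappa$ is a conic bundle or the blow-up of a smooth subvariety of codimension $2$.
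\item \textup{(\cite[Lemma 1.1]{ishii})} If $V$ is projective and terminal, and $\kappa$ is elementary and birational with fibers of dimension $\leq1$, then $-K_V\cdot C\leq1$ for every contracted irreducible curve $C$ meeting the smooth locus of $V$.
\item \textup{(\cite[Prop.~1.4.1]{ABW})} If $V$ is smooth and projective, $\kappa$ is elementary, and $W$ is a surface, then $W$ is smooth.
\end{enumerate}
\end{thm}

In this section $X$ is a Fano $4$-fold with $\rho_X=5$. Let $D\subset X$ be a prime divisor. The minimal model program with scaling \cite{BCHM} provides a \emph{Mori program for $-D$} (see \cite[Prop.~2.4]{codim}). This is a sequence
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k$$
of projective, $\mathbb{Q}$-factorial, terminal $4$-folds, each with an elementary contraction $\kappa_i$ for which both $-K_{X_i}$ and the transform $D_i$ of $D$ are relatively ample. For $i<k$ the map $X_i\dashrightarrow X_{i+1}$ is the divisorial contraction $\kappa_i$ or the flip of $\kappa_i$, while $\kappa_k\colon X_k\to Y$ is of fiber type.

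\begin{lemma}[cf.\ {\cite[Lemmas 3.8, 3.9]{curve}, \cite[Lemma 2.7]{codim}}]\label{mmp}
Assume that $\dim\N(D,X)\leq2$. Let $s$ be the number of indices $i<k$ such that $\kappa_i$ is finite on $D_i$.
\begin{enumerate}[$(a)$]
\item Each of these $s$ contractions is the blow-up of a smooth surface in the smooth locus of its target. Their exceptional divisors map isomorphically onto pairwise disjoint divisors $E_1,\dots,E_s\subset X$. The fibers $f_j$ of the $\pr^1$-bundle $E_j$ satisfy $E_j\cdot f_j=-1$ and $D\cdot f_j>0$, and none of them lies in $D$.
\item We have $s\geq2$, and if $s=2$ then $\kappa_k$ is finite on $D_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Let $\Delta_i\subset X_i$ be the complement of the open subset left untouched by the first $i$ steps. At each step the transform of $D$ meets every contracted curve and is negative on every flipped curve, so $\Delta_i\subset D_i$. Discrepancies do not decrease along the program, and they increase strictly over the modified loci \cite[Lemma 3.38]{KM}. Hence an irreducible curve $C\not\subset\Delta_i$ which meets $\Delta_i$ has larger anticanonical degree than its transform in $X$. In particular $-K_{X_i}\cdot C>1$.

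Suppose that $\kappa_i$ is birational and finite on $D_i$. Since $D_i$ is relatively ample, the fibers have dimension $\leq1$. No contracted curve lies in $\Delta_i$, so by Th.~\ref{facts}$(b)$ none meets $\Delta_i$. Thus $X_i\dashrightarrow X$ is an isomorphism near $\Exc(\kappa_i)$, which misses the images of the earlier exceptional divisors. Now apply Th.~\ref{facts}$(a)$ on $X_i\smallsetminus\Delta_i$.

$(b)$ We follow $\codim\N(D_i,X_i)$ along the program. Under an elementary contraction it drops by at most one, and it is unchanged if a curve of $D_i$ is contracted. By $(a)$, the latter applies to both sides of a flip. The codimension starts at $3$ or more, and ends at $0$ because $\kappa_k(D_k)=Y$. So at least three of $\kappa_0,\dots,\kappa_k$ are finite on the transform of $D$.
\end{proof}

\begin{lemma}\label{ruled}
Let $D,G\subset X$ be distinct prime divisors, where $G$ is a $\pr^1$-bundle over a smooth surface, with fiber $e$ such that $D\cdot e>0$. Suppose that all curves in $B:=D\cap G$ have class in a half-line $\R_{>0}b$.
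\begin{enumerate}[$(a)$]
\item Every irreducible curve in $G$ other than a fiber has class $\lambda e+\mu b$ with $\mu>0$.
\item If $D\cdot b<0$, then $B$, with its reduced structure, is a section of $G$.
\item If $D$ is smooth and $D\cdot b<0\leq G\cdot b$, then $D\cdot e=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Choose a curve in $B$ with the same image in the base as the given curve, and compare the two on the ruled surface over the normalization of that image.

$(b)$ The set $B$ contains no fiber, so each of its components is finite and surjective over the base. On the ruled surface over a general hyperplane section of the base, $D$ cuts an effective divisor which is negative on each of its components. These components therefore have negative self-intersection. A ruled surface has at most one such curve, and it is a section. Hence $B$ is finite and birational over the smooth base.

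$(c)$ We have $D_{|G}=(D\cdot e)B$. If $D\cdot e>1$, then $D$ and $G$ are tangent along $B$. Their normal bundles then agree on $B$, and $D\cdot b=G\cdot b$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By assumption $X$ contains a prime divisor $D$ with $\dim\N(D,X)=2$.

Call a prime divisor $E\subset X$ \emph{admissible} if it is given as a $\pr^1$-bundle over a smooth surface, with fiber $f$, such that:
\begin{enumerate}[--]
\item $E\cdot f=-1$;
\item $\N(E,X)$ has a basis $f,b$ in which every irreducible curve of $E$ other than a fiber has positive second coordinate.
\end{enumerate}

\begin{step}\label{admissible}
Let $D$ be any prime divisor with $\dim\N(D,X)\leq2$, and let $E_1,\dots,E_s$ be as in Lemma \ref{mmp}. Then $\dim\N(D,X)=2$, and the curves in the surface $B_j:=D\cap E_j$ have class in a half-line $\R_{>0}b_j$, with
\begin{equation}\label{kernel}
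\N(D,X)\cap E_i^{\perp}=\R b_j\qquad\text{for all }i\neq j.
\end{equation}
Moreover each $E_j$ is admissible, with basis $f_j,b_j$.
\end{step}
\begin{proof}
The divisor $E_i$ cuts a non-zero effective divisor on $D$, so it defines a non-zero linear form on $\N(D,X)$. For $j\neq i$ this form vanishes on the curves of $B_j$. As $s\geq2$, this proves everything except the last sentence. By Lemma \ref{ruled}$(a)$, $f_j$ and $b_j$ span $\N(E_j,X)$, with the required positivity. They are independent, by the first assertion applied to $E_j$.
\end{proof}

For each admissible $E$ we fix a Mori program for $-E$, and use the notation above with $D=E$. The surface $B_j$ contains curves which are not fibers of $E$, so $b_j$ has positive second coordinate. After rescaling, and exchanging $E_1$ and $E_2$ if necessary, we can write
$$c:=b_1,\qquad b_2=c+tf\quad\text{with }t\geq0.$$

\begin{step}\label{cone}
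Let $E$ be admissible.
\begin{enumerate}[$(a)$]
\item $E_j\cdot f>0$ for every $j$, and $E_j\cdot c=0$ for $j\geq2$. Moreover $E_1\cdot c=-tE_1\cdot f$ and $E_2\cdot b_2=tE_2\cdot f$.
\item If $t>0$, then $s=2$.
\item $\NE(E,X)=\langle f,c\rangle$.
\item If $t=0$ and $E\cdot c\leq0$, then $\NE(E_j,X)=\langle f_j,c\rangle$ for every $j$.
\end{enumerate}
\end{step}
\begin{proof}
We have $E_j\cdot f\geq0$ because $E_j\neq E$, so $(a)$ follows from \eqref{kernel}. If $s\geq3$, then \eqref{kernel} for $i=3$ gives $\R b_1=\R b_2$, whence $(b)$.

Since $E_2\cdot b_2\geq0$, the divisor $E_2$ is nef on $E$. Thus a curve in $E$ of class $\lambda f+\mu c$ has $\lambda\geq0$, which is $(c)$.

In $(d)$ every $b_j$ is proportional to $c$, by \eqref{kernel} for $i=1$. So an irreducible curve $C\subset E_j$ has class $\lambda f_j+\mu c$ with $\mu\geq0$. Either $C\subset B_j$ and $\lambda=0$, or $0\leq E\cdot C\leq\lambda E\cdot f_j$.
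\end{proof}

\begin{step}\label{choice}
There is an admissible $E$ satisfying one of the following:
$$(\mathrm{I})\quad t>0\ \text{ and }\ E\cdot c\leq0;\qquad\qquad(\mathrm{II})\quad t=0\ \text{ and }\ E\cdot c=0.$$
\end{step}
\begin{proof}
We first achieve $E\cdot c\leq0$. Start from any admissible $G_0$, and let $G_{j+1}$ be the divisor $E_1$ attached to $G_j$. Let $e_j,c_j$ be the classes $f,c$ of $G_j$. The curves in $G_j\cap G_{j+1}$ are proportional to $c_j$, and $G_{j+1}\cdot c_j\leq0$. By Step \ref{cone}$(c)$ we can rescale so that
$$c_0=c_1+u_1e_1,\qquad c_1=c_2+u_2e_2,\qquad u_1,u_2\geq0.$$
If some $u_j$ is zero, then $G_j\cdot c_j=G_j\cdot c_{j-1}\leq0$, as desired.

Otherwise, for $j=1,2$ the intersection $G_{j-1}\cap G_j\cap G_{j+1}$ contains no curve, so it is empty because $\dim X=4$. Hence $G_2\cdot c_0=G_1\cdot c_2=0$. The divisor $G_1+G_2$ is non-negative on $e_1$ and $e_2$, since $G_2\cdot e_1\geq 1$ and $G_1\cdot e_2\geq 1$. Therefore
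$$G_2\cdot c_2=(G_1+G_2)\cdot c_2\leq(G_1+G_2)\cdot c_0=G_1\cdot c_0\leq0.$$

So we have an admissible $E$ with $E\cdot c\leq0$, and we are done unless $t=0$ and $E\cdot c<0$. In that case we claim that $E_1$ satisfies (I). By Step \ref{cone}$(c)$ and $(d)$, the divisors $E$ and $E_1$ have the same class $c$ up to scale, and $E_1\cdot c=0$. If the number $t$ of $E_1$ were zero, then $E_1$ would contain two disjoint surfaces all of whose curves are proportional to $c$. Since $E\cdot c<0$, both would lie in $E\cap E_1$. This is impossible, as $E\cap E_1$ is irreducible by Lemma \ref{ruled}$(b)$.
\end{proof}

We fix such an $E$ for the rest of the proof. By Step \ref{cone}$(c)$, $-E$ is nef on $E$.

\begin{step}\label{conic}
We have $k=s$, so the program is a blow-up $g\colon X\to X_s$ of a smooth $4$-fold, with exceptional divisors $E_1,\dots,E_s$.

If $s=2$, then $\psi:=\kappa_2\circ g\colon X\to Y$ is a conic bundle, finite on $E$, and $Y$ is smooth with $\rho_Y=2$. The surfaces $A_j:=\psi(E_j)$ are smooth and disjoint. Moreover $\psi^*A_j=E_j+\wi{E}_j$ is the union of two $\pr^1$-bundles over $A_j$, meeting transversally along a common section.
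\end{step}
\begin{proof}
Suppose that $\kappa_i$ is not finite on $D_i$ for some $i<k$, and take the least such $i$. Then $g_i\colon X\to X_i$ is the blow-down of some of the $E_j$, and $g_i^*D_i=E+\sum m_jE_j$ with $m_j\geq0$. Hence $D_i\cdot g_{i*}c\leq0$. The extremal ray of $\kappa_i$ is positive on $D_i$ and contains a non-zero class in $\langle g_{i*}f,g_{i*}c\rangle$, so it contains $g_{i*}f$. Then $D_i$ is the exceptional divisor of $\kappa_i$, and cannot be relatively ample. This contradiction shows that $k=s$.

Let $s=2$. By Lemma \ref{mmp}$(b)$ and Th.~\ref{facts}$(a)$, $\kappa_2$ is a conic bundle onto a smooth $3$-fold. It is finite on $D_2$, which contains the center of $g$. Suppose that a component $C$ of a fiber meets this center, in a scheme of length $m\geq1$. The transform of $C$ has anticanonical degree $-K_{X_2}\cdot C-m\geq1$, while $-K_{X_2}\cdot C\leq2$. So $m=1$ and $C$ is a whole smooth fiber. Thus $\kappa_2$ embeds the center of $g$ in $Y$ and is smooth over its image, and the statement follows.
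\end{proof}

When $s=2$ we write $\wi{f}_j$ for a fiber of $\wi{E}_j$. Then $\wi{E}_j\cdot\wi{f}_j=-1$ and $E_j\cdot\wi{f}_j=1$, and the fibers of $\psi$ have class $f_j+\wi{f}_j$. The next two steps establish the following property:
\begin{equation}\label{goal}
s=2,\qquad E\cdot(\text{fiber of }\psi)=1,\qquad B_1\text{ is a section of }E.
\end{equation}

\begin{step}\label{caseI}
Property \eqref{goal} holds in case \textup{(I)}.
\end{step}
\begin{proof}
Step \ref{cone} gives $s=2$, $E_1\cdot c<0$, and $E_2\cdot b_2>0$. Also $E\cdot b_2=E\cdot c-t<0$. By Lemma \ref{ruled}, $B_1$ is a section of $E$, $B_2$ is a section of $E_2$, and $E\cdot f_2=1$. It remains to exclude that $E\cdot\wi{f}_2>0$.

Suppose that this is the case. Since $\wi{E}_2\cap E_1=\emptyset$, the curves in $E\cap\wi{E}_2$ are proportional to $b_2$, by \eqref{kernel}. Apply Lemma \ref{ruled}$(a)$ to both $E_2$ and $\wi{E}_2$. A curve $C\subset E_2\cap\wi{E}_2$ has class
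$$\lambda f_2+\mu b_2=\lambda'\wi{f}_2+\mu'b_2.$$
Applying $\psi_*$ gives $\mu=\mu'$. Then $\lambda=\lambda'=0$, because $f_2$ and $\wi{f}_2$ are independent. So $E\cdot C<0$, and the section $E_2\cap\wi{E}_2$ coincides with $B_2$. Hence $E$ and $\wi{E}_2$ cut the same divisor on $E_2$, and $\wi{E}_2\cdot b_2=E\cdot b_2<0$. But $\wi{E}_2$ misses $B_1$, so $\wi{E}_2\cdot b_2=t\wi{E}_2\cdot f\geq0$, a contradiction.
\end{proof}

\begin{step}\label{caseII}
Property \eqref{goal} holds in case \textup{(II)}.
\end{step}
\begin{proof}
Set $(E_0,f_0):=(E,f)$, and if $s=2$ set $(E_3,f_3):=(\wi{E}_1,\wi{f}_1)$. By Step \ref{conic}, the classes of $E_0,\dots,E_3$ are linearly independent. They all vanish on $c=b_2$; for $\wi{E}_1$ this is because it misses $B_2$.

The divisors $E_0+E_1+E_2$ and $E_0+E_j$, for $1\leq j\leq s$, are nef, since by Step \ref{cone} they are non-negative on the curves in their supports. If $s=2$, then $E_1+E_3=\psi^*A_1$ is nef too, since it is nef on $E$ and $\psi(E)=Y$. In either case four independent nef classes vanish on $c$, so $c$ spans an extremal ray of $\NE(X)$.

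Let $\pi\colon X\to T$ be its contraction. Then $E_i=\pi^*C_i$ for effective Cartier divisors $C_0,\dots,C_3$ with irreducible support. The set $C_0\cap C_1=\pi(B_1)$ is finite and non-empty, and $C_0$ contains the curve $\pi(f_0)$. Hence $T$ is a surface. It is smooth by Th.~\ref{facts}$(c)$, and rationally connected with $\rho_T=4$, so $K_T^2=6$.

From $C_i\cdot\pi_*f_i=-1$ we get $\pi_*f_i=C_i$. Thus $C_i\cdot C_j=E_i\cdot f_j$, and $C_i^2=-1$. Since $\ol_{E_i}(E_i)$ has degree $-1$ on the fibers of $E_i$, we have $\chi(\ol_X(E_i))=\chi(\ol_X)$. As $R\pi_*\ol_X=\ol_T$, also $\chi(\ol_T(C_i))=\chi(\ol_T)$, and Riemann--Roch gives $K_T\cdot C_i=-1$.

By the Hodge index theorem, $6M^2\leq(K_T\cdot M)^2$ for every divisor $M$ on $T$. If $s\geq3$, then $M=2C_0+C_1+C_2+C_3$ has $M^2\geq5$ and $K_T\cdot M=-5$, which is impossible. So $s=2$. Set $m:=E\cdot(f_1+\wi{f}_1)\geq1$. For $M=C_0+C_1+C_3$ the inequality reads $6(2m-1)\leq9$, so $m=1$. Finally $E_1\cdot f=C_0\cdot C_1=E\cdot f_1=1$, and $B_1$ contains no fiber of $E$, so $B_1$ is a section.
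\end{proof}

\begin{step}\label{Z}
There is a $\pr^2$-bundle $\ph\colon Z\to\pr^2$ such that $X$ is the blow-up of $Z$ along three pairwise disjoint smooth irreducible surfaces $F_1,F_2,S$, where $F_1,F_2$ are sections and $S$ is finite over $\pr^2$.
\end{step}
\begin{proof}
By \eqref{goal}, $\psi_{|E}\colon E\to Y$ is finite and birational, hence an isomorphism. It takes $B_j$ to $A_j$. The line bundle $L:=\ol_E(-E)$ is nef, so $Y\cong E$ is Fano by adjunction. The base of its ruling is then a smooth rational surface with Picard number $\rho_Y-1=1$. We get a $\pr^1$-bundle $\xi\colon Y\to\pr^2$, for which $A_1$ is a section and $A_2$ is finite. Since $L\cdot f=1$, we have $Y=\pr(\xi_*L)$, with tautological bundle $L$.

The relatively ample divisor $D_2$ has degree one on the fibers of $\kappa_2$, so $\kappa_2$ is a $\pr^1$-bundle. Let $X'\to Y$ be its elementary transform along the center of $g$. This is the $\pr^1$-bundle obtained from $X$ by blowing down $\wi{E}_j$ to a copy of $A_j$, for $j=1,2$. As $E\cdot\wi{f}_j=0$ and $\psi$ is finite on $E$, the divisor $E$ misses $\wi{E}_j$. So $E$ is a section of $X'\to Y$ with conormal bundle $L$, and corresponds to an extension of $\ol_Y$ by $L$. The extension splits, because $H^1(Y,L)=0$ by Kodaira vanishing.

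Thus $X'=\pr_Y(\ol\oplus L)$. This is the blow-up of $Z:=\pr_{\pr^2}(\ol\oplus\xi_*L)$ along the section $F_1:=\pr(\ol)$, with exceptional divisor $E$. Take for $F_2$ and $S$ the images of $\wi{E}_1$ and $\wi{E}_2$.
\end{proof}

From here on we only need the positivity of $-K_X$ on two kinds of curves.
\begin{enumerate}[(F1)]
\item \emph{A line in a fiber of $\ph$ meets $F_1\cup F_2\cup S$ in a scheme of length $m\leq2$.} Indeed its transform has anticanonical degree $3-m$.
\item \emph{If a blown-up section has normal bundle $\ol(u)\oplus\ol(v)$, then $u,v\geq-2$.} Indeed the two summands give two sections of the exceptional divisor, whose lines have anticanonical degrees $3+v$ and $3+u$ in $X$.
\end{enumerate}

Write $Z=\pr(\mathcal{V})$. The disjoint sections $F_1,F_2$ give a surjection of $\mathcal{V}$ onto a sum of two line bundles. It splits, since line bundles on $\pr^2$ have no $H^1$. So there are fiber coordinates $(x:y:z)$ with
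$$F_1=\{x=z=0\},\qquad F_2=\{y=z=0\}.$$
The open set $\{z\neq0\}$ is the total space of $\ol(a)\oplus\ol(b)$ for some integers $a,b$, and it contains $S$ by (F1). There we set $z=1$, and regard $x$ and $y$ as sections of $\ph^*\ol(a)$ and $\ph^*\ol(b)$. We are free to rescale $x,y$, and to add to them forms on $\pr^2$ of degrees $a,b$ respectively. The normal bundles of $F_1$ and $F_2$ are $\ol(a-b)\oplus\ol(-b)$ and $\ol(b-a)\oplus\ol(-a)$.

The finite morphism $S\to\pr^2$ is flat, both surfaces being smooth. Let $d$ be its degree.

\begin{step}\label{d1}
If $d=1$, then $X$ is one of $K_1,K_2,K_3,K_4$.
\end{step}
\begin{proof}
After translating $x$ and $y$ we have $S=\{x=y=0\}$, with normal bundle $\ol(a)\oplus\ol(b)$. So $X$ is obtained as in Example \ref{toric}, and (F2) says that $|a_i-a_j|\leq2$ for all $i,j$. Permuting the $a_i$ or adding a constant to them does not change $X$. Nor does changing all their signs, by the Cremona transformation $(x:y:z)\mapsto(yz:xz:xy)$. This leaves the four listed triples.
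\end{proof}

\begin{step}\label{d2}
If $d\geq2$, then $X$ is as in Example \ref{e1} or \ref{e2}.
\end{step}
\begin{proof}
Let $S_p$ be the scheme-theoretic fiber of $S$ over $p\in\pr^2$. Each line $x=\text{const}$ in $\ph^{-1}(p)$ passes through $F_1$, so by (F1) it meets $S_p$ in length at most one. Therefore $x$ embeds $S_p$ in the affine line, and $1,x,\dots,x^{d-1}$ is a basis of $H^0(\ol_{S_p})$. The same holds for $y$. Since $p$ is arbitrary, we obtain
\begin{equation}\label{twice}
\ph_*\ol_S=\bigoplus_{i=0}^{d-1}\ol(-ia)\,x^i=\bigoplus_{i=0}^{d-1}\ol(-ib)\,y^i.
\end{equation}
Comparing degrees gives $a=b$. We have $a>0$ because $h^0(\ol_S)=1$, and $a\leq2$ by (F2).

Twisting \eqref{twice} by $\ol(a)$ yields
$$H^0\bigl(S,\ph^*\ol(a)\bigr)=H^0\bigl(\pr^2,\ol(a)\bigr)\oplus\C x.$$
So $y=\alpha x+r$ on $S$, where $\alpha\in\C$ and $r$ is a form of degree $a$. Here $\alpha\neq0$, since $1$ and $y$ are independent on $S_p$. In particular $S_p$ lies on a line, and (F1) gives $d=2$. By \eqref{twice}, $x$ then satisfies a monic quadratic equation on $S$. After completing the square, and translating and rescaling $y$, we have
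\begin{equation}\label{normal}
S=\{x=y,\ x^2=qz^2\},\qquad q\in H^0\bigl(\pr^2,\ol(2a)\bigr),\qquad a\in\{1,2\}.
\end{equation}

Now $Z\cong\pr_{\pr^2}(\ol^{\oplus2}\oplus\ol(a))$ maps birationally onto $\pr(1,1,1,a,a)$, with $x,y$ as the coordinates of weight $a$. The divisor $\{z=0\}$ is contracted to a line, and $F_1,F_2$ are two of the fibers. The ample generator of the Picard group pulls back to the class $H$ of $H_0:=\{x=y\}$. This divisor misses $F_1$ and $F_2$, and $S$ is cut on it by a member of $|2H|$. For $a=1$ this is Example \ref{e1}, and for $a=2$ it is Example \ref{e2}.
\end{proof}

Steps \ref{d1} and \ref{d2} prove Theorem \ref{main}.

\section{The examples}\label{examples}
\noindent The following verification is a shortened form of those in \cite[\S3]{CR} and \cite[\S4]{CRS}.

\begin{proposition}
Every $4$-fold $X$ listed in Theorem \ref{main} is Fano, with $\rho_X=5$ and $\delta_X=3$.
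\end{proposition}
\begin{proof}
In the toric cases, an invariant curve either lies in a fiber $S_4$ or is one of the lines in (F2), of anticanonical degree $3+a_i-a_j>0$. So $-K_X$ is ample.

In Examples \ref{e1} and \ref{e2}, the disjointness assumptions allow us to choose coordinates as in \eqref{normal}. Let $G_0,G_1,G_2\subset X$ be the exceptional divisors over $S,F_1,F_2$. Write $h$ and $H$ for the pullbacks to $X$ of $\ol_{\pr^2}(1)$ and $H$, and $\w{H}_0\sim H-G_0$ for the transform of $H_0$. Then
$$-K_X\sim N+\w{H}_0,\qquad N:=(3-a)h+(H-G_1)+(H-G_2).$$
The three summands of $N$ are base point free, and together they define a birational morphism. So $N$ is nef and big, and $-K_X$ is big. By the base point free theorem, it suffices to show that $-K_X\cdot C>0$ for every irreducible curve $C$.

On $\w{H}_0\cong H_0$, the divisor $-K_X$ restricts to the ample class $H+(3-a)h$. If $C\not\subset\w{H}_0$, then $-K_X\cdot C\geq0$, and equality forces
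$$h\cdot C=0,\qquad H\cdot C=G_0\cdot C=G_1\cdot C=G_2\cdot C=:m.$$
These five divisors generate $\Pic(X)$ and $H$ is nef, so $m>0$. The transform of $\{z=0\}$ has class $H-ah-G_1-G_2$. It has degree $-m$ on $C$, so it contains $C$. But it is disjoint from $G_0$, which gives $m=0$, a contradiction. Thus $X$ is Fano.

In all cases $\rho_X=5$. The exceptional divisor over a section has Picard number $2$, so $\delta_X\geq3$. By Step \ref{admissible} no prime divisor $D$ has $\dim\N(D,X)<2$, so $\delta_X=3$.
\end{proof}

\end{document}
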